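\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\eq#1{(\ref{#1})}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pf}{\noindent{\it Proof \ }}
\newcommand{\epf}{{$\quad$ \hfill $\Box$}\medskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\def\de{\delta}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cFl{\mathcal{F}_{\mathrm{lat}}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\bt{\bar{t}}
\def\bu{\bar{u}}
\def\bv{\bar{v}}
\def\bh{\bar{h}}
\def\bE{\bar{E}}
\def\bL{\bar{L}}
\def\bV{\bar{V}}
\def\bW{\bar{W}}
\def\bX{\bar{X}}
\def\bphi{\bar{\phi}}
\def\bnabla{\bar{\nabla}}
\def\L{\Lambda}

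\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Local Hamiltonian structures of the Toda hierarchy]{Classification of the local Hamiltonian structures of the two--dimensional Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all local Hamiltonian structures of the two-dimensional Toda hierarchy. They are parametrized by two formal vector fields and one constant. No four independent ones are compatible, and we list all the tri-Hamiltonian structures.
\end{abstract}
\maketitle

\section{Introduction}

The two-dimensional Toda hierarchy of Ueno and Takasaki \cite{UT} consists of commuting Lax equations for two difference operators $L$ and $\bL$. It contains Mikhailov's lattice equation \cite{Mi}, and many other lattice systems are its reductions.

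Carlet \cite{Ca} found three compatible local Poisson brackets for this hierarchy, by applying the $R$-matrix method \cite{ST1,OR,LP} to pairs of difference operators. Wu \cite{Wu} changed a sign in the $R$-matrix and applied it to $(L^N,\bL^M)$. This gave a bi-Hamiltonian structure for each pair of positive integers $N,M$. Brackets of this kind enter the theory of Frobenius manifolds \cite{CDM,BCRR}. Compatible brackets for related hierarchies are constructed in \cite{DKVW} and, recently, in \cite{QZ,ZZL,Ya}.

Larger families occur in neighbouring problems. For a single Lax operator, the structures attached to integer powers \cite{Ra} extend to complex powers, both for pseudodifferential operators \cite{FMR,KZ} and for $q$-difference operators \cite{KLR,PS}. In the dispersionless limit an $R$-matrix yields infinitely many compatible brackets \cite{Li}.

All these are existence results. As far as we know, it has not been determined which local Poisson brackets the two-dimensional Toda hierarchy admits, or whether it admits four compatible ones.

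We answer both questions. The local Poisson brackets preserved by the hierarchy correspond bijectively to the triples
\[
(v,\bv,c),\qquad v,\bv\in z^2\C[[z^{-1}]],\quad c\in\C,\qquad c=0\ \text{ if }\ v\bv=0
\]
(Theorem \ref{main}). Here $v\pa_z$ and $\bv\pa_z$ are formal vector fields regular at infinity. The brackets of \cite{Ca} and \cite{Wu} are special cases with monomial $v$ and $\bv$. A linear space of such Poisson brackets has dimension at most three, and we find all those of dimension three (Theorem \ref{triples}). We also determine which brackets have finite range on the lattice, as those of \cite{Ca} do (Theorem \ref{lattice}).

The construction uses the two commuting algebras of additional symmetries of the dressing operators (see \cite{ASM}). We place a constant $r$-matrix on each, following Semenov-Tian-Shansky's combination of a left and a right invariant bivector on a group \cite{ST2}. The resulting functional equation is the one satisfied by the root coefficients of dynamical $r$-matrices \cite{EV}. To show that nothing else occurs we use the symbolic calculus of Gel'fand and Dickey \cite{GD} and an analysis of resonances in the spirit of Zakharov and Schulman \cite{ZS}. The main point is that the poles of the two-soliton solution constrain the resonant terms enough to identify them.

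Section 2 fixes the notion of locality. In Section 3 we attach a local bracket to a pair of kernels, and in Section 4 we decide when it is Poisson. Section 5 proves that the list is complete. Compatibility is treated in Section 6, finite range in Section 7 and the Hamiltonians in Section 8. Section 9 mentions what remains open.

\section{The two-dimensional Toda lattice and local brackets}

The \emph{fields} are the coefficients $u_i$, $\bu_j$ of
\begin{equation}\label{LL}
L=\L+u_0+u_{-1}\L^{-1}+\dots,\qquad \bL=\bu_{-1}\L^{-1}+\bu_0+\bu_1\L+\dots,
\end{equation}
where $\L$ shifts the space variable $n$ by one and $\bu_{-1}$ is invertible. We write $u^a$ for any one of them. For $k\geq1$ the flows are
\begin{equation}\label{flows}
\pa_{t_k}\mathcal L=[(L^k)_+,\mathcal L],\qquad \pa_{\bt_k}\mathcal L=[(\bL^k)_-,\mathcal L],\qquad \mathcal L=L,\bL .
\end{equation}
The subscripts $+$ and $-$ select the non-negative and the negative powers of $\L$.

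Let $\cFl$ be the $\C$-algebra generated by the shifts of the fields and of $\bu_{-1}^{-1}$. Let $\cF$ be the algebra of differential polynomials in the fields, with $\bu_{-1}$ inverted, completed with respect to the number of derivatives $\pa=d/dn$. Setting $\L=e^{\pa}$ embeds $\cFl$ in $\cF$. The larger algebra is needed to express the brackets of \cite{Wu} in the fields \eq{LL}.

We denote by $\cA$ the space of series $\sum_{k\in\Z}a_k\L^k$ over $\cF$. The algebras $\cA^+$, $\cA^-$ and $\cA^0$ consist of the series whose order is bounded above, below, and on both sides, the bounds being imposed separately in each differential degree. We put $\res\sum a_k\L^k=a_0$ and $\tr=\int\res$.

A \emph{local bracket} is a skew-symmetric bracket
\[
\{u^a(m),u^b(n)\}=\sum_{k\geq0}P^{ab}_k(n)\,\de^{(k)}(n-m),\qquad P_k^{ab}\in\cF ,
\]
extended by the Leibniz rule. The sum may be infinite, and the Jacobi identity is not assumed. The bracket is encoded by
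\[
B(F,G)=B(F,G;\eta)=\int\{F(m),G(n)\}e^{\eta(n-m)}dm\in\cF[[\eta]],
\]
which is the $\lambda$-bracket of \cite{BDK} with $\lambda=-\eta$. The map $B(F,\cdot)$ is a derivation, and
\begin{equation}\label{sesq}
\begin{gathered}
B(\L F,G)=e^{\eta}B(F,G),\qquad B(F,\L G)=e^{-\eta}\L B(F,G),\\
B(F,G;\eta)=-B(G,F;\pa-\eta),
\end{gathered}
\end{equation}
where $\pa$ acts on the coefficients. We speak of a \emph{lattice bracket} if every $B(u^a,u^b)$ lies in $\cFl[e^{\pm\eta}]$. These are the translation invariant brackets on $\Z$ in which each pair of fields interacts over a finite range.

A flow \emph{preserves} a bracket if it is a derivation of it. A \emph{Hamiltonian structure} will mean a local bracket which satisfies the Jacobi identity and is preserved by all the flows \eq{flows}. This includes every local Poisson bracket for which the flows are Hamiltonian.

A \emph{reparametrization} is a map
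\[
(L,\bL)\mapsto(\rho(L),\bar\rho(\bL)),\qquad \rho\in z+\C[[z^{-1}]],\quad \bar\rho\in\C^*z+\C[[z^{-1}]].
\]
These maps form a group, which acts on both $\cF$ and $\cFl$.

Some intermediate formulas will contain $\pa^{-1}$. We give them a meaning by evaluating on plane waves with generic frequencies. Take commuting symbols $\ep_1,\dots,\ep_\ell$ with
\[
\ep_i^2=0,\qquad \pa\ep_i=\xi_i\ep_i,
\]
where the $\xi_i$ are formal variables subject only to $\sum\xi_i=0$. The integral is the coefficient of $\ep_1\cdots\ep_\ell$, so it vanishes on derivatives. An operator is now a power series in the $\xi_i$, with coefficients that are operators over $\C[\ep_1,\dots,\ep_\ell]$, divided by a non-zero scalar power series. Bounds on the order are imposed in each degree in $\xi$. A monomial in the $\ep_i$ is \emph{proper} if it is neither $1$ nor $\ep_1\cdots\ep_\ell$. Its frequency is then non-zero.

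A \emph{wave point} is a pair \eq{LL} of such operators whose $\ep$-free part
\[
(L_0,\bL_0)=(\lambda(\L),\bar\lambda(\L^{-1}))
\]
has complex coefficients. We evaluate brackets on functionals $f=\int F\ep_1$, $g=\int G\ep_2,\dots$, or more generally on functionals whose test functions are coprime non-constant monomials. We always do so at wave points not involving the $\ep_i$ of the test functions. An identity between local expressions holds if it holds in all these evaluations. Indeed, take the fields to be constants plus linear combinations of the remaining $\ep_i$. The evaluation then returns a Taylor component of the expression, polarized and with derivatives replaced by frequencies.

If $\ep$ is a proper monomial of frequency $\xi$, then $\ad_{L_0}$ multiplies $\ep\,a(\L)$ on the right by $\lambda(e^\xi\L)-\lambda(\L)$. This is $\xi\L$ times an invertible series of order zero. So on proper monomials $\ad_{L_0}^{-1}$ exists in $\cA^+$ and lowers the order by one. Likewise $\ad_{\bL_0}^{-1}$ exists in $\cA^-$ and raises the order by one. Solving $LW=WL_0$ and $\bL\bW=\bW\bL_0$ by induction on the degree in $\ep$, we find dressing operators
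\begin{equation}\label{dress}
L=WL_0W^{-1},\quad \bL=\bW\bL_0\bW^{-1},\qquad W\in1+(\cA^+)_-,\quad \bW\in(\cA^-)_+,
\end{equation}
with $\ep$-free part $1$.

\section{Difference operators and kernels}

For $A\in\cA$ define a tangent vector $\de_A$ by
\[
\de_AL=[L,A_-],\qquad \de_A\bL=[A_+,\bL].
\]
Then $\pa_{t_k}=\de_{L^k}$ and $\pa_{\bt_k}=-\de_{\bL^k}$ for $k\geq1$, while $\de_{L^k}=\de_{\bL^k}=0$ for $k\leq0$.

We represent the differential of a functional $f$ by
\[
X_f=\sum_{i\leq0}\L^{-i}\frac{\de f}{\de u_i}+\zeta_f\L^{-1},\qquad
\bX_f=\sum_{j\geq-1}\L^{-j}\frac{\de f}{\de\bu_j},
\]
where
\begin{equation}\label{zeta}
\zeta_f=\sum_{i\leq0}\frac{\L^{-i}-1}{\L-1}\Big(u_i\frac{\de f}{\de u_i}\Big)
+\sum_{j\geq-1}\frac{\L^{-j}-1}{\L-1}\Big(\bu_j\frac{\de f}{\de\bu_j}\Big).
\end{equation}
The local term $\zeta_f\L^{-1}$ pairs to zero with tangent vectors. It is chosen so that $\res[X_f,L]=\res[\bL,\bX_f]$. Put
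\[
D_f=[X_f,L]_{>0}+[\bL,\bX_f]_{\leq0},\qquad E_f=[X_f,L]-D_f,\qquad \bE_f=[\bL,\bX_f]-D_f .
\]
Then
\begin{equation}\label{D}
\de_Af=\tr(D_fA),\qquad D_f\in\cA^0,\quad E_f\in(\cA^+)_{\leq-1},\quad \bE_f\in(\cA^-)_{\geq1}.
\end{equation}

Let $K=\C((z^{-1}))$. A \emph{kernel} is a series
\[
\phi(x,y)=\frac{v(y)}{x-y}+\phi^\circ(x,y),\qquad \phi^\circ=\sum_{j\geq0}\phi_j(y)(x-y)^j,\qquad v,\phi_j\in K,
\]
with $\phi(y,x)=-\phi(x,y)$. Functions of $x$ are expanded at $y$ by Taylor's formula. We call $v$ the \emph{residue} of $\phi$, and we call $\phi$ \emph{admissible} if $\deg v\leq2$.

Replacing $x$ and $y$ by left and right multiplication by $L$ gives the operators
\[
\phi^\circ_LZ=\sum_{j\geq0}(\ad_L^jZ)\phi_j(L),\qquad \phi_LZ=(\ad_L^{-1}Z)v(L)+\phi^\circ_LZ ,
\]
and similarly for $\bL$. The first is defined over $\cF$, since $\ad_L$ raises the differential degree. The second is defined at wave points, on the multiples of one test function that do not involve another. There $\phi_L=\Ad_W\phi_{L_0}\Ad_W^{-1}$, and $\phi_{L_0}$ multiplies $\ep\,a(\L)$ on the right by $\phi(\lambda(e^\xi\L),\lambda(\L))$. Left and right multiplication are adjoint for the trace form, so $\phi_L$ is skew-adjoint.

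\begin{prop}\label{local}
Let $\phi,\bphi$ be admissible kernels with residues $v,\bv$. The formula
\begin{equation}\label{P}
\begin{split}
\{f,g\}={}&\tr\big((D_fX_g+X_fE_g)v(L)\big)-\tr\big((D_f\bX_g+\bX_f\bE_g)\bv(\bL)\big)\\
&-\tr\big(D_f(\phi^\circ_L+\bphi^\circ_{\bL})D_g\big)
\end{split}
\end{equation}
defines a local bracket $P_{\phi,\bphi}$. At wave points
\begin{equation}\label{Pw}
\{f,g\}=\tr(D_g\,\Phi D_f),\qquad \Phi=\phi_L+\bphi_{\bL}.
\end{equation}
\end{prop}

\pf
Formula \eq{P} is local, and its skew-symmetry will follow from \eq{Pw}. At a wave point $\ad_L^{-1}D_g=-X_g-Z$, where $Z=\ad_L^{-1}E_g$ has order $\leq-2$. Using $D_f=[X_f,L]-E_f$ we get
\[
-\tr\big(D_f(\ad_L^{-1}D_g)v(L)\big)=\tr\big((D_fX_g+X_fE_g)v(L)\big)-\tr\big(E_fZv(L)\big).
\]
The last operator has order at most $-1-2+\deg v<0$, so its trace is zero. In the same way $\ad_{\bL}^{-1}D_g=\bX_g-\bar Z$, with $\bar Z=\ad_{\bL}^{-1}\bE_g$ of order $\geq2$, and
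\[
-\tr\big(D_f(\ad_{\bL}^{-1}D_g)\bv(\bL)\big)=-\tr\big((D_f\bX_g+\bX_f\bE_g)\bv(\bL)\big).
\]
So \eq{P} equals $-\tr(D_f\Phi D_g)$, which is \eq{Pw}.
\epf

A reparametrization maps $\de_A$ to $\de_A$, hence preserves $D_f$. By \eq{Pw}, the pull-back of $P_{\phi,\bphi}$ is the bracket with kernels
\begin{equation}\label{cov}
\phi(\rho(x),\rho(y)),\qquad \bphi(\bar\rho(x),\bar\rho(y)).
\end{equation}
In particular $v$ is replaced by $v(\rho)/\rho'$, as for a vector field.

\section{Dressing operators and Poisson structures}

We lift $\de_A$ to the dressing operators by $\de_AW=-A_-W$ and $\de_A\bW=A_+\bW$. If $A,A'$ depend on $(W,\bW)$, differentiating these formulas gives $[\de_A,\de_{A'}]=\de_{A''}$ with
\[
A''=\de_AA'-\de_{A'}A+[A_-,A'_-]-[A_+,A'_+].
\]
For fixed $a\in\cA^+$ and $\bar a\in\cA^-$ put $V_a=\de_{WaW^{-1}}$ and $\bV_{\bar a}=\de_{\bW\bar a\bW^{-1}}$. Since $\de_A$ acts on $WaW^{-1}$ as $-\ad_{A_-}$ and on $\bW\bar a\bW^{-1}$ as $\ad_{A_+}$, we obtain
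\begin{equation}\label{comm}
[V_a,V_b]=-V_{[a,b]},\qquad [\bV_{\bar a},\bV_{\bar b}]=\bV_{[\bar a,\bar b]},\qquad [V_a,\bV_{\bar b}]=0 .
\end{equation}

Let $\nabla f=W^{-1}D_fW$ and $\bnabla f=\bW^{-1}D_f\bW$, so that $V_af=\tr(a\nabla f)$ and $\bV_{\bar a}f=\tr(\bar a\bnabla f)$. Formula \eq{Pw} becomes
\begin{equation}\label{Pd}
\{f,g\}=\tr(\nabla g\,r\nabla f)+\tr(\bnabla g\,\bar r\bnabla f),\qquad r=\phi_{L_0},\quad \bar r=\bphi_{\bL_0}.
\end{equation}
The operators $r$ and $\bar r$ do not depend on $W$ and $\bW$.

\begin{prop}\label{inv}
Every $P_{\phi,\bphi}$ is preserved by all the flows \eq{flows}.
\end{prop}

\pf
We have $\pa_{t_k}=V_b$ with $b=L_0^k$. By \eq{comm},
\[
V_b\nabla f=\nabla(V_bf)+[b,\nabla f],\qquad V_b\bnabla f=\bnabla(V_bf).
\]
The operator $\ad_b$ is skew-adjoint and commutes with $r$. Hence $V_b$ is a derivation of \eq{Pd}. The same argument applies to $\pa_{\bt_k}=-\bV_{\bL_0^k}$.
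\epf

For a kernel $\phi$ set
\[
Y_\phi(x,y,z)=\phi(x,y)\phi(y,z)+\phi(y,z)\phi(z,x)+\phi(z,x)\phi(x,y).
\]

\begin{prop}\label{jac}
The bracket $P_{\phi,\bphi}$ satisfies the Jacobi identity if and only if $Y_\phi=Y_{\bphi}=-c$ for a constant $c$.
\end{prop}

\pf
Take $f,g,h$ with test functions $\ep_1,\ep_2,\ep_3$ and fix a wave point. Let $\Theta_f=V_{r\nabla f}+\bV_{\bar r\bnabla f}$, with the subscripts frozen at their values at this point. There $\{f,\cdot\}=\Theta_f$. This vector does not involve $\ep_2,\ep_3$, so we may differentiate formula \eq{Pd} for $\{g,h\}$ along it. The result is
\[
\{f,\{g,h\}\}=\Theta_f\Theta_gh-\Theta_f\Theta_hg .
\]
By \eq{comm}, the cyclic sum of these expressions is
\[
J=\sum_{\rm cyc}[\Theta_f,\Theta_g]h=\sum_{\rm cyc}\Big(\tr\big(\bnabla h\,[\bar r\bnabla f,\bar r\bnabla g]\big)-\tr\big(\nabla h\,[r\nabla f,r\nabla g]\big)\Big).
\]
Let $\langle Y\rangle_{L_0}(a_1,a_2,a_3)$ denote the result of applying $Y(x,y,z)$ to $\tr(a_1a_2a_3)$, where $x,y,z$ insert $L_0$ in front of $a_1,a_2,a_3$ respectively. Then
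\begin{equation}\label{J}
J=\langle Y_{\bphi}\rangle_{\bL_0}(\bnabla f,\bnabla g,\bnabla h)-\langle Y_\phi\rangle_{L_0}(\nabla f,\nabla g,\nabla h)-(g\leftrightarrow h).
\end{equation}
If $Y_\phi=Y_{\bphi}=-c$, the two displayed traces both equal $-c\tr(D_fD_gD_h)$. Thus $J=0$.

Conversely, suppose $J=0$. Take $\ell=3$ and the constant point $(\lambda(\L),\L^{-1})$. At this point the map from differentials to operators $D_f$ is triangular, with non-zero diagonal. Taking linear combinations, we may therefore let $D_f,D_g,D_h$ be $\ep_ia_i(\L)$ with arbitrary Laurent polynomials $a_i$. Put $q_i=e^{\xi_i}$. The two orderings in \eq{J} evaluate $a_1(p_1)a_2(p_2)a_3(p_3)$ at
\[
(p_1,p_2,p_3)=(q_2q_3\L,q_3\L,\L)\qquad\text{and}\qquad(q_2q_3\L,\L,q_2\L).
\]
The Laurent polynomials $(p_3-q_2p_2)p_3^k$ vanish at the second triple. At the first they give non-zero multiples of all powers of $\L$. Hence
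\[
Y_\phi(\lambda(x),\lambda(y),\lambda(z))=Y_{\bphi}(x^{-1},y^{-1},z^{-1})
\]
for every $\lambda$. Take $\lambda(z)=z+tz^{-k}$ and differentiate at $t=0$. We get $(x^{-k}\pa_x+y^{-k}\pa_y+z^{-k}\pa_z)Y_\phi=0$ for $k=0,1,2$. The Vandermonde determinant is non-zero, so $Y_\phi$ is constant, and $Y_{\bphi}$ is the same constant.
\epf

For $v\in K\setminus\{0\}$ and $c\in\C$ define
\begin{equation}\label{coth}
\phi_{v,c}=\sqrt c\,\coth(\sqrt c\,\tau)=\frac1\tau+\frac{c\,\tau}3-\dots,\qquad \tau=\int_y^x\frac{dz}{v(z)},
\end{equation}
where $\tau$ is expanded in powers of $x-y$. This is a kernel with residue $v$. We also put $\phi_{0,0}=0$.

\begin{lemma}\label{fe}
The kernels with $Y_\phi=-c$ are the $\phi_{v,c}$, where $v=0$ is allowed only for $c=0$.
\end{lemma}

\pf
The addition formula for $\coth$ shows that $\phi_{v,c}$ is a solution. Conversely, write $Y_\phi=\phi(y,z)\big(\phi(x,y)-\phi(x,z)\big)-\phi(x,y)\phi(x,z)$. Let $z\to y$ and then exchange $x$ and $y$. This gives
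\begin{equation}\label{ric}
v(x)\,\pa_x\phi=c-\phi^2 .
\end{equation}
If $v=0$, then $\phi$ vanishes at $x=y$, so $c=0$ and $\phi=0$. Otherwise $1/\phi\in\tau K[[\tau]]$ satisfies $\pa_\tau(1/\phi)=1-c/\phi^2$, and this equation has only one such solution.
\epf

We have proved the following.

\begin{thm}\label{exist}
Let $v,\bv\in z^2\C[[z^{-1}]]$ and $c\in\C$, with $c=0$ if $v\bv=0$. Then
\[
P[v,\bv,c]:=P_{\phi_{v,c},\,\phi_{\bv,c}}
\]
is a Hamiltonian structure of the two-dimensional Toda hierarchy.
\end{thm}

For non-constant $\rho\in K$, substitution in \eq{ric} shows that
\begin{equation}\label{rat}
\phi_{v,c}=\frac{\alpha+\frac12\beta(\rho(x)+\rho(y))+\gamma\rho(x)\rho(y)}{\rho(x)-\rho(y)}
\end{equation}
when $v=(\alpha+\beta\rho+\gamma\rho^2)/\rho'$ and $4c=\beta^2-4\alpha\gamma$.

This locates the known structures. For $s=1$, $\frac12(x+y)$, $xy$, the three unreduced tensors of \cite{Ca} send $(X,\bX)$ to
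\[
\de_A-(s_LC_{\leq0},\,s_{\bL}C_{>0}),\qquad A=s_LX-s_{\bL}\bX,\quad C=[L,X]+[\bL,\bX].
\]
Dirac reduction evaluates a tensor on an extension of $dg$ for which the result is tangent to \eq{LL}. The extension $X=-\ad_L^{-1}D_g$, $\bX=\ad_{\bL}^{-1}D_g$ has $C=0$, and it gives \eq{Pw} with $\phi=\bphi=s/(x-y)$. So Carlet's brackets are
\[
P[1,1,0],\qquad P[z,z,\tfrac14],\qquad P[z^2,z^2,0].
\]
Wu's construction uses $(L^N,\bL^M)$ and reverses the sign of $s$ on the second operator. In our normalization it gives
\[
P[z^{1-N}/N,-z^{1-M}/M,0],\qquad P[z/N,-z/M,\tfrac14].
\]

Further examples are $P[z/\nu,z/\bar\nu,\frac14]$ with $\nu,\bar\nu\in\C\setminus\Z$, $P[z,z,0]$ and $P[1,1,\frac14]$. They correspond to complex powers, logarithms and exponentials of the Lax operators. Reparametrizations preserve $c$, $\deg v$ and the leading coefficient of $v$. Hence none of these examples is equivalent to a member of Carlet's family or of one of Wu's pencils.

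\section{All brackets preserved by the flows}

We now expand an arbitrary bracket at the \emph{vacuum} $(L,\bL)=(\L,\L^{-1})$, which is fixed by the flows. In this section $\ep_1,\dots,\ep_d$ denote only the waves in the fields, so their frequencies are independent. Let
\[
\cR_d=\C[y_1^{\pm1},\dots,y_d^{\pm1}][[\xi_1,\dots,\xi_d,\eta]],\qquad x_i=e^{\xi_i}y_i,\qquad q=e^\eta,
\]
and let $\E_d$ be the fraction field of $\cR_d$. We omit the index $i$ when $d=1$.

The operator $\Gamma=\ep\sum_{j\in\Z}(\L/y)^j$ satisfies $\L\Gamma=x\Gamma$ and $\Gamma\L=y\Gamma$. For $F\in\cF$, let $F_0$ be its value at the vacuum, and define $F_1$ by $\de_\Gamma F=\ep F_1(x,y)$ at the vacuum. Then
\begin{equation}\label{lin}
(u_i)_1=(e^\xi-1)y^{1-i},\qquad (\bu_j)_1=(1-e^{-\xi})y^{-1-j}.
\end{equation}
Each integer power of $y$ occurs exactly once in this list.

We also need the two-soliton solution (cf. \cite{UT}), with infinitesimal amplitudes. Here and below $(i,j)$ runs over $(1,2)$ and $(2,1)$. Put
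\[
\Omega(z)=1+\sum_{(i,j)}\ep_i\Big(1+\ep_j\frac{y_j}{y_j-x_i}\Big)\frac{y_i}{y_i-z}.
\]
Let $W$ and $\bW$ be its expansions at $z=\infty$ and $z=0$, with $z=\L$ written on the right. At $(W\L W^{-1},\bW\L^{-1}\bW^{-1})$ the value of $F$ is
\[
F_0+\ep_1F_1(x_1,y_1)+\ep_2F_1(x_2,y_2)+\ep_1\ep_2F_2(x_1,y_1;x_2,y_2).
\]
This defines $F_2$, which is symmetric in the two waves.

\begin{lemma}\label{sol}
{\rm(1)} For $d=1,2$ we have $(\pa_{t_k}F)_d=\sum_{i=1}^d(x_i^k-y_i^k)F_d$.

{\rm(2)} The difference $F_2-\sum_{(i,j)}\frac{y_i}{y_i-x_j}F_1(x_ix_j/y_i,y_j)$ lies in $\cR_2$.

{\rm(3)} $F_2(a,a;x_j,y_j)=a\,\pi_j(a)F_1(x_j,y_j)$, where $\pi_j(a)=\frac1{a-x_j}-\frac1{a-y_j}$.
\end{lemma}

\pf
(1) Let $\mathsf d$ be the derivation $\ep_i\mapsto(x_i^k-y_i^k)\ep_i$. Consider the rational functions $R(z)$ over $\E_2[\ep_1,\ep_2]$ which have at most simple poles at $y_1,y_2$, no other finite poles, and residue $-y_i\ep_iR(x_i)$ at $y_i$. They form a module which contains $\Omega$ and is stable under $R\mapsto z\L(R)$ and $R\mapsto\mathsf dR+z^kR$. An element vanishing at infinity is zero, because the $\ep_i$ are nilpotent. Matching polynomial parts, we find $H\in(\cA^0)_+$ with
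\[
\mathsf dW+W\L^k=HW,\qquad \mathsf d\bW+\bW\L^k=H\bW .
\]
The first equation gives $H=(L^k)_+$. So $\mathsf d$ acts on $L$ and $\bL$ as $\pa_{t_k}$.

(2) The only denominators in the coefficients of $W$ and $\bW$ come from the $\ep_1\ep_2$ term of $\Omega$. That term enters $F$ through the differential at the vacuum, and contributes the stated sum.

(3) If $x_1=y_1=a$, then $\ep_1$ is constant and
\[
\Omega=\Big(1+\ep_2\big(1+\ep_1a\pi_2(a)\big)\frac{y_2}{y_2-z}\Big)\Big(1+\ep_1\frac a{a-z}\Big).
\]
The second factor commutes with $\L$ and does not affect $L$ or $\bL$.
\epf

Let $\fm\subset\cFl$ be the ideal of the vacuum. Put $q_1=q$ and $q_2=e^{\xi_1+\dots+\xi_d}/q$. Call a bilinear map $\Delta:\cFl\times\cFl\to\E_d$ \emph{equivariant} if it vanishes when either argument is in $\C+\fm^2$, and if
\begin{gather*}
\Delta(\L F,G)=q_1\Delta(F,G),\qquad \Delta(F,\L G)=q_2\Delta(F,G),\\
\Delta(\pa_{t_k}F,G)+\Delta(F,\pa_{t_k}G)=\sum_{i=1}^d(x_i^k-y_i^k)\,\Delta(F,G),\qquad k=1,2,3 .
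\end{gather*}
By \eq{lin}, such a map can be written as
\[
\Delta(F,G)=\mu\big(F_1(q_1p_1,p_1)\,G_1(q_2p_2,p_2)\big)
\]
for a unique $\E_d$-linear functional $\mu$ on $\E_d[p_1^{\pm1},p_2^{\pm1}]$. By Lemma \ref{sol}(1), $\mu$ vanishes on the ideal $I_d$ generated by
\[
(q_1^k-1)p_1^k+(q_2^k-1)p_2^k-\sum_{i=1}^d(x_i^k-y_i^k),\qquad k=1,2,3 .
\]

\begin{lemma}\label{reso}
The ideal $I_0$ contains $p_2-qp_1$. The ideal $I_1$ is the ideal of the two points $(x/q,y)$ and $(y,qy)$. For $d\geq2$ the ideal $I_d$ is the whole ring, so every equivariant map is zero.
\end{lemma}

\pf
For $d=0$ use the first generator. For $d\geq1$ let $(p_1,p_2)$ be a common zero with non-zero coordinates in an algebraic closure of $\E_d$.

If $d\leq2$, the multisets $\{q_1p_1,q_2p_2,y_1,\dots,y_d\}$ and $\{p_1,p_2,x_1,\dots,x_d\}$ have at most four elements. They have the same product and the same first three power sums, so they coincide. No $x_i$ equals a $y_j$. For $d=2$ this forces $q$ to be one of the ratios $x_i/y_j$, $i,j\in\{1,2\}$, which is false. For $d=1$ it leaves the two stated points. At these points the Jacobian of the first two generators is $\pm2(q_1-1)(q_2-1)(x-y)\neq0$, so the ideal is radical.

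If $d\geq3$, the three sums $\sum_i(e^{k\xi_i}-1)y_i^k$ are algebraically independent over the fraction field of $\C[[\xi,\eta]]$. Indeed, their Jacobian in $y_1,y_2,y_3$ contains the monomial $y_2y_3^2$. So they cannot all be polynomials in two elements $p_1,p_2$ over that field. The Nullstellensatz completes the proof.
\epf

Write $B_d(F,G)=(B(F,G))_d$ for $d=0,1,2$. We compute the first two of these for $P_{\phi,\bphi}$. If $f=\int F\ep$ with $\ep$ of frequency $-\eta$, then \eq{D} gives $D_f=F_1(q\L,\L)\,\ep$ at the vacuum. Substituting in \eq{Pw} we find
\begin{equation}\label{B0}
B_0(F,G)=\CT_y\big(\chi(x,y)F_1(x,y)G_1(y,x)\big|_{x=qy}\big),
\end{equation}
where $\CT_y$ is the constant term in $y$ and
\begin{equation}\label{chi}
\chi(x,y)=-\phi(x,y)-\bphi(x^{-1},y^{-1}).
\end{equation}

Suppose that $\chi=0$, so that $\bar r=-r$ at the vacuum. At the wave point given by $W=1-\Gamma_-$ and $\bW=1+\Gamma_+$, with $y\in\C^*$, we have $\Phi=[r,\ad_\Gamma]$. Hence
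\[
\{f,g\}=\tr\Gamma\big([D_g,rD_f]+[rD_g,D_f]\big),
\]
with $D_f$ and $D_g$ taken at the vacuum. Using $\Gamma\L=y\Gamma$ we obtain
\begin{equation}\label{B1}
\begin{split}
B_1(F,G)={}&\kappa(x,w,y)F_1(x,w)G_1(w,y)\big|_{w=x/q}\\
&-\kappa(x,w,y)G_1(x,w)F_1(w,y)\big|_{w=qy},
\end{split}
\end{equation}
where
\begin{equation}\label{kappa}
\kappa(x,w,y)=\phi(y,w)-\phi(x,w).
\end{equation}
By \eq{lin}, $B_0$ determines $\chi$ in \eq{B0}. Similarly $B_1$ determines $\kappa$ in \eq{B1}, since the two terms are evaluations at distinct points.

\begin{thm}\label{complete}
A local bracket preserved by $\pa_{t_1}$, $\pa_{t_2}$ and $\pa_{t_3}$ equals $P_{\phi,\bphi}$ for a unique pair of admissible kernels.
\end{thm}

\pf
If $P_{\phi,\bphi}=0$, then $\chi=0$ and $\kappa=0$. So $\phi(x,w)$ does not depend on $x$. Being skew-symmetric it vanishes, and then so does $\bphi$. This proves uniqueness.

For existence, suppose that the Taylor expansions of all $B(u^a,u^b)$ at the vacuum start in degree $\geq d$. The same then holds for all $B(F,G)$. Displace the fields from the vacuum by $\sum_{i=1}^d\de_{\Gamma_i}$, and take the coefficient of $\ep_1\cdots\ep_d$ in $B(F,G)$. This map is equivariant. Indeed, the conditions on $\C+\fm^2$ and on shifts follow from the Leibniz rule and \eq{sesq}. A flow acts on the lowest Taylor component through its linearization, which is given by Lemma \ref{sol}(1). By \eq{lin}, the map vanishes only if the components of degree $d$ vanish.

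Lemma \ref{reso} now shows that a preserved bracket with $B_0=B_1=0$ is zero. By Proposition \ref{inv}, it remains to cancel $B_0$ and $B_1$ by subtracting brackets $P_{\phi,\bphi}$.

\step{Step 1: the constant term.} By Lemma \ref{reso}, $B_0$ has the form \eq{B0} with
\[
\chi(e^\eta y,y)=\sum_{k\in\Z}\chi_k(\eta)y^k,\qquad \chi_k\in\eta^{-2}\C[[\eta]].
\]
Skew-symmetry gives $\chi(y,x)=-\chi(x,y)$, that is $e^{k\eta}\chi_k(-\eta)=-\chi_k(\eta)$. So the poles are at most simple. Assign the terms with $k\leq0$ to $\phi$ in \eq{chi}, and the others to $\bphi$. These are admissible kernels. After subtracting $P_{\phi,\bphi}$ we may assume $B_0=0$.

\step{Step 2: the linear term.} Now $B_1$ is equivariant. By Lemma \ref{reso} and skew-symmetry it has the form \eq{B1} for some $\kappa\in\E_1$, where $w=x/q$. We claim that
\begin{equation}\label{kreg}
(x-w)(w-y)\,\kappa\in\cR_1=\C[w^{\pm1}][[x-w,y-w]].
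\end{equation}
By locality and \eq{lin}, the functional $(x-w)(w-y)\mu$ maps $\cR_1[p_1^{\pm1},p_2^{\pm1}]$ into $\cR_1$. Moreover
\[
\mu(p_1-y)=(w-y)\kappa,\qquad \mu(q_2p_2-x)=(w-x)\kappa .
\]
So the element in \eq{kreg} lies in $\cR_1$ after multiplication by either of the independent variables $x-w$, $y-w$. The claim follows.

\step{Step 3: the two-soliton term.} We claim that $B_2(F,G)$ is the sum over $(i,j)$ of the following four terms:
\begin{align*}
&\mathrm{(a)}_{ij}&&\phantom{-}\kappa(x_i,w,y_i)\,F_2(x_i,w;x_j,y_j)\,G_1(w,y_i),&&w=e^{\xi_j}x_i/q,\\
&\mathrm{(b)}_{ij}&&\phantom{-}\kappa(x_i,w,y_i)\,F_1(x_i,w)\,G_2(w,y_i;x_j,y_j),&&w=x_i/q,\\
&\mathrm{(c)}_{ij}&&{-\kappa}(x_i,w,y_i)\,G_2(x_i,w;x_j,y_j)\,F_1(w,y_i),&&w=qy_i,\\
&\mathrm{(d)}_{ij}&&{-\kappa}(x_i,w,y_i)\,G_1(x_i,w)\,F_2(w,y_i;x_j,y_j),&&w=e^{-\xi_j}qy_i .
\end{align*}
In each line $w$ is chosen so that the arguments of $F$ have total frequency $\eta$. Let $\Delta$ be $B_2$ minus this sum. By Lemma \ref{reso} it suffices to show that $\Delta$ is equivariant.

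The conditions on shifts and flows hold for $B_2$ and for each term, by \eq{sesq} and Lemma \ref{sol}(1). Clearly $\Delta$ vanishes on constants. Let $G=G'G''$ with $G',G''\in\fm$. Then $G_1=0$, and $G_2$ is the symmetrized product of $G_1'$ and $G_1''$. So (a) and (d) vanish, while (b) and (c) add up to
\[
\sum_{(i,j)}B_1(F,G')(x_i,y_i)\,G''_1(x_j,y_j)+(G'\leftrightarrow G'').
\]
By the Leibniz rule and $B_0=0$, this equals $B_2(F,G)$. The case $F\in\fm^2$ follows, since $\Delta$ changes sign under $F\leftrightarrow G$, $\eta\mapsto\xi_1+\xi_2-\eta$. The claim is proved.

\step{Step 4: comparison of poles.} Lemma \ref{sol}(2) applies to $B(F,G)\in\cF[[\eta]]$. So $B_2$ has poles only along $y_i=x_j$, with residues given by $B_1$. By \eq{kreg} and the same lemma, the terms of Step 3 have only simple poles. We compare the two sides along three divisors. In each case we multiply by the equation of the divisor and restrict to it. No other denominator vanishes identically there.

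The first divisor is $y_1=x_2$. Write $z$ for the common value, $x=x_1$ and $y=y_2$. In $B_2$ the coefficient of $y_1/(y_1-x_2)$ is \eq{B1}. The singular terms of Step 3 are $\mathrm{(b)}_{12}$, $\mathrm{(a)}_{21}$, $\mathrm{(d)}_{12}$ and $\mathrm{(c)}_{21}$. They give the same expression with $\kappa(x,w,z)+\kappa(z,w,y)$ in place of $\kappa(x,w,y)$. Hence
\begin{equation}\label{coc}
\kappa(x,w,z)+\kappa(z,w,y)=\kappa(x,w,y).
\end{equation}
Taking the coefficient of $(y-w)^0$ in \eq{coc} gives
\[
\kappa(x,w,z)=\psi(z,w)-\psi(x,w),\qquad (x-w)\psi(x,w)\in\C[w^{\pm1}][[x-w]].
\]

The second divisor is $\theta=1$, where $\theta=x_1/(qy_2)$. The singular terms are $\mathrm{(a)}_{12}$, $\mathrm{(b)}_{12}$, $\mathrm{(c)}_{21}$ and $\mathrm{(d)}_{21}$. In them $w$ equals $\theta x_2$, $\theta y_2$, $x_1/\theta$ and $y_1/\theta$. Their polar parts have the common factor $F_1(x_1,y_2)G_1(x_2,y_1)/(\theta-1)$, and they must cancel. With the terms in the same order, this says
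\[
\kappa(x_1,x_2,y_1)-\kappa(x_1,y_2,y_1)+\kappa(x_2,x_1,y_2)-\kappa(x_2,y_1,y_2)=0 .
\]
The series $S(x,y)=\psi(x,y)+\psi(y,x)$ has no pole, and the last identity reads
\[
S(x_1,x_2)-S(x_1,y_2)-S(y_1,x_2)+S(y_1,y_2)=0 .
\]
Setting $x_1=x_2$ and $y_1=y_2$ we get $2S(x,y)=S(x,x)+S(y,y)$. Therefore
\begin{equation}\label{skew}
\phi(x,w)=\psi(x,w)-\tfrac12S(w,w)
\end{equation}
is a kernel, and it satisfies \eq{kappa}. Its residue $v$ and its other coefficients are Laurent polynomials.

The third divisor is $\theta=1$, where now $\theta=e^{\eta-\xi_1}$. The singular terms are $\mathrm{(b)}_{12}$, $\mathrm{(c)}_{12}$, $\mathrm{(a)}_{21}$ and $\mathrm{(d)}_{21}$. In them $w$ equals $y_1/\theta$, $\theta x_1$, $x_2/\theta$ and $\theta y_2$, and the poles come from $\kappa$. By Lemma \ref{sol}(3) the polar parts have the common factor $F_1(x_1,y_1)G_1(x_2,y_2)/(\theta-1)$. Their cancellation says
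\[
v(y_1)\pi_2(y_1)-v(x_1)\pi_2(x_1)-v(x_2)\pi_1(x_2)+v(y_2)\pi_1(y_2)=0 .
\]
With $v[a,b]=(v(a)-v(b))/(a-b)$ this becomes
\[
v[x_1,x_2]-v[x_1,y_2]-v[y_1,x_2]+v[y_1,y_2]=0 .
\]
Thus $\pa_a\pa_bv[a,b]=0$. At $a=b$ we obtain $v'''=0$, so $v$ is a polynomial of degree at most two.

It follows that $\phi$ is admissible. So is $\bphi(x,y)=-\phi(x^{-1},y^{-1})$, whose residue is $z^2v(1/z)$. The bracket $P_{\phi,\bphi}$ has $\chi=0$ and the required $\kappa$. Subtracting it cancels $B_1$ and keeps $B_0=0$.
\epf

Together with Propositions \ref{inv}, \ref{jac} and Lemma \ref{fe}, this gives our main result.

\begin{thm}\label{main}
For a local bracket $P$ satisfying the Jacobi identity, the following are equivalent:
\begin{enumerate}
\item $P$ is preserved by $\pa_{t_1}$, $\pa_{t_2}$ and $\pa_{t_3}$;
\item $P$ is a Hamiltonian structure of the two-dimensional Toda hierarchy;
\item $P=P[v,\bv,c]$, where $v,\bv\in z^2\C[[z^{-1}]]$, $c\in\C$, and $c=0$ if $v\bv=0$.
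\end{enumerate}
The triple $(v,\bv,c)$ is determined by $P$.
\end{thm}

\section{Compatible Poisson structures}

Poisson brackets are \emph{compatible} when their linear span consists of Poisson brackets. Let $\cQ$ be the space of polynomials $\alpha+\beta z+\gamma z^2$, with the non-degenerate quadratic form $\disc=\beta^2-4\alpha\gamma$.

\begin{thm}\label{triples}
A linear space of Hamiltonian structures has dimension at most three. Up to reparametrization, the spaces of dimension three are the following:
\begin{align}
&\big\{P[v,\,Tv,\,\tfrac14\disc v]\ :\ v\in\cQ\big\},\tag{I}\\
&\big\{P[\alpha z^{1-N}+\beta z/N,\ \bar\alpha z^{1-M}\pm\beta z/M,\ \tfrac14\beta^2]\ :\ \alpha,\bar\alpha,\beta\in\C\big\}.\tag{II}
\end{align}
In {\rm(I)}, $T$ is any linear isometry of $(\cQ,\disc)$. In {\rm(II)} the sign is fixed and $N,M\in\{-1,1,2,3,\dots\}$.
\end{thm}

\pf
By \eq{rat}, the kernels in (I) and (II) are linear in the parameters. So both are linear spaces of dimension three.

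Let $\cV$ be a finite-dimensional linear space of Hamiltonian structures. By the uniqueness in Theorem \ref{complete}, $\phi$ and $\bphi$ are linear functions on $\cV$. Let $U$ and $\bar U$ be the spaces of their residues. Since $v=0$ forces $\phi=0$, the kernel $\phi$ is a linear function of $v\in U$. So $c=-Y_\phi$ is a quadratic form on $U$. Likewise we have a form $\bar c$ on $\bar U$, and $\cV$ is an isotropic subspace of $(U\oplus\bar U,\,c-\bar c)$.

Skew-symmetry gives $\phi_0=v'/2$. The coefficient of $(x-y)^0$ in \eq{ric} is then
\begin{equation}\label{four}
4c=(v')^2-2vv''+12v\phi_1 .
\end{equation}
Differentiating in $z$ we get $6v'\phi_1=v(v'''-6\phi_1')$. Each side is a product of two linear forms on $U$ with coefficients in $K$.

Suppose $\dim U\geq2$. The forms $v$ and $v'$ are not proportional, because two independent elements of $U$ have non-zero Wronskian. By unique factorization, $\phi_1=\omega v$ for a fixed $\omega\in K$. Choose a non-zero $v_*\in U$ with $c(v_*)=0$. Write $v=\sigma v_*$, and let a dot denote $v_*\pa_z$. Then \eq{four} becomes
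\[
4c(v)=\dot\sigma^2-2\sigma\ddot\sigma+4c(v_*)\sigma^2=\dot\sigma^2-2\sigma\ddot\sigma .
\]
In particular $\ddot\sigma=2c(v)-2c(v+v_*)$ is a constant. Some $\sigma$ is not constant, and a multiple of this $\sigma$ or of $\dot\sigma$ is an element $\rho\in K$ with $\dot\rho=1$. Consequently every $v\in U$ has the form
\begin{equation}\label{U}
v=(\alpha+\beta\rho+\gamma\rho^2)/\rho',\qquad 4c(v)=\beta^2-4\alpha\gamma .
\end{equation}

So $(U,4c)$ embeds isometrically in $\cQ$. This is also true if $\dim U\leq1$, and the same holds for $\bar U$. Hence $\cV$ is isotropic in a non-degenerate space $\cQ\oplus\cQ$ of dimension six, and $\dim\cV\leq3$.

Suppose $\dim\cV=3$. Then $\cV=\cV^\perp$, so the kernel of $\cV\to\bar U$ is the orthogonal complement $U^\perp\subset\cQ$. This kernel is isotropic, hence of dimension at most one. Therefore $\dim U=\dim\bar U\in\{2,3\}$. In \eq{U} we may take $\rho$ without constant term. Let $N\neq0$ be its degree.

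If $\dim U=3$, both $1/\rho'$ and $\rho^2/\rho'$ have degree at most two, so $N=\pm1$. The description \eq{U} is unchanged if we rescale $\rho$ or replace it by $1/\rho$. So we may assume $\rho=z+\dots$, and then $\rho=z$ after a reparametrization. We do the same for $\bar U$. Now $\cV$ is the graph of an isometry, which is case (I).

If $\dim U=2$, the isotropic line $U^\perp$ lies in $U$, and we choose $v_*$ on it. Then $\ddot\sigma=0$ for all $v$, so $U$ is spanned by $1/\rho'$ and $\rho/\rho'$. Admissibility gives $N\geq-1$, and a reparametrization makes $\rho$ proportional to $z^N$. Thus $v=\alpha z^{1-N}+\beta z/N$ and $4c=\beta^2$, and similarly for $\bar U$. Isotropy gives $\bar\beta=\pm\beta$ on $\cV$, which is case (II).
\epf

Carlet's triple is case (I) with $T=1$. In particular it cannot be extended by a fourth local bracket preserved by the flows. Each of Wu's pencils lies in a space of type (II), obtained by splitting its first bracket in two. For $(N,M)\neq(1,1)$ it lies in no space of type (I), since one of its residues has negative degree.

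\section{Poisson brackets on the lattice}

We say that a kernel is of \emph{lattice type} if
\[
(x-y)\phi=\sum_{k\leq k_0}s_k(x,y),
\]
where $s_k$ is a homogeneous Laurent polynomial of degree $k$. This class is stable under \eq{cov}, because $(\rho(x)-\rho(y))/(x-y)$ is an invertible series of the same kind.

\begin{lemma}\label{lt}
The bracket $P_{\phi,\bphi}$ is a lattice bracket if and only if $\phi$ and $\bphi$ are of lattice type.
\end{lemma}

\pf
If $\phi$ is of lattice type, $\phi^\circ$ is a series in monomials $x^ay^b$. Its degree is bounded above, and it has finitely many terms of each degree. The monomial $x^ay^b$ acts by $Z\mapsto L^aZL^b$. For each pair of fields, only finitely many of these contribute to \eq{P}. The same holds for $\bphi$, so we get a lattice bracket.

Conversely, follow the proof of Theorem \ref{complete} for a lattice bracket. In Step 1, $\chi_k\in(q-1)^{-2}\C[q^{\pm1}]$ and the pole is at most simple. So the first pair of kernels is of lattice type, and the remainder is again a lattice bracket. Step 2 then works with $\C[x^{\pm1},w^{\pm1},y^{\pm1}]$ in place of $\cR_1$. Now \eq{coc} is an identity of rational functions, and we may take $\psi(x,w)=-\kappa(x,w,-w)$. Then $(x-w)\psi$ is a Laurent polynomial. By \eq{skew}, the second pair of kernels is of lattice type too.
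\epf

\begin{thm}\label{lattice}
Up to reparametrization, the Hamiltonian structures which are lattice brackets are the points of the quadric cone
\[
\big\{P[v,\bv,c]\ :\ v,\bv\in\cQ,\quad \disc v=\disc\bv=4c\big\}.
\]
\end{thm}

\pf
By \eq{rat} with $\rho=z$, these brackets have kernels of lattice type. Conversely, let $\phi=\phi_{v,c}$ be admissible and of lattice type. By Lemma \ref{lt}, it suffices to transform $v$ by some $\rho=z+\dots$ into an element of $\cQ$ of discriminant $4c$. This is trivial for $v=0$.

If $\deg v=2$, choose $v_*\in\cQ$ with the same leading coefficient and with discriminant $4c$. The primitives of $1/v$ and $1/v_*$ in $z^{-1}\C[[z^{-1}]]$ have the same non-zero term of degree $-1$. So they differ by a substitution $\rho=z+\dots$, and $v=v_*(\rho)/\rho'$.

If $\deg v=1$, say $v=\beta z+\dots$, the substitution $\rho=\exp(\beta\int dz/v)$ reduces $v$ to $\beta z$. Then $\phi=\sqrt c\coth(\sqrt c\,\xi/\beta)$, where $x=e^\xi y$. For a kernel of lattice type the set of poles in $\xi$ must be $2\pi i\Z$. Hence $4c=\beta^2$.

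If $\deg v\leq0$, let $m$ be the highest degree of a homogeneous component of $\phi$. The left side of \eq{ric} has degree less than $m$. If $m\geq0$, the highest component would have constant square, which is impossible for a non-zero skew-symmetric function. So $m<0$, and \eq{ric} gives $c=0$. The homogeneous components of $1/\phi=\int_y^xdz/v$ are rational, so no logarithm occurs. Thus $1/\phi=\rho(x)-\rho(y)$ with $\rho\in K$ of degree $N\geq1$. The highest component of $(x-y)\phi$ is proportional to $(x-y)/(x^N-y^N)$, which forces $N=1$. So $v=1/\rho'$ can be transformed into a constant.
\epf

The planes on the corresponding projective quadric are the tri-Hamiltonian structures of type (I), and those of type (II) with $N=M=1$, up to reparametrization, together with their analogues in which $N$ or $M$ equals $-1$.

\section{Hamiltonian representation}

We use the Hamiltonians of \cite{Ca} and one logarithmic functional:
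\[
h_p=\frac{\tr L^{p+1}}{p+1},\qquad \bh_p=\frac{\tr\bL^{p+1}}{p+1}\quad(p\geq0),\qquad h_{\log}=\int\log\bu_{-1}.
\]

Formula \eq{P} does not change if an operator $X'$ of order $\leq-2$ is added to $X_g$ and $[X',L]$ is added to $E_g$. Indeed, the difference is $-\tr(E_fX'v(L))=0$. In the same way, terms of order $\geq2$ may be added to $\bX_g$. Up to such terms,
\[
(X_g,\bX_g)=(L^p,0),\quad(0,\bL^p),\quad(L^{-1},\bL^{-1})\qquad\text{for}\quad g=h_p,\ \bh_p,\ h_{\log}.
\]
Only the coefficient $\zeta_g$ needs checking. For $h_p$, both $\zeta_g$ and the coefficient of $\L^{-1}$ in $L^p$ solve $(\L-1)\zeta=\res[(L^p)_+,L]$, and both vanish when all $u_i$ do. For $\bh_p$, the element $\zeta_g$ is shift invariant and homogeneous of positive degree, hence zero. For $h_{\log}$, formula \eq{zeta} gives $\zeta_g=1$.

In all three cases $D_g=E_g=\bE_g=0$. So \eq{P} gives $\{\cdot,g\}=\de_A$ with $A=X_gv(L)-\bX_g\bv(\bL)$. This proves the formulas in the next statement.

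\begin{thm}\label{ham}
Let $v=\sum_kv_kz^k$ and $\bv=\sum_k\bv_kz^k$. For the bracket $P[v,\bv,c]$,
\begin{gather*}
\{\cdot,h_p\}=\sum_{k>-p}v_k\,\pa_{t_{p+k}},\qquad \{\cdot,\bh_p\}=\sum_{k>-p}\bv_k\,\pa_{\bt_{p+k}},\\
\{\cdot,h_{\log}\}=v_2\,\pa_{t_1}+\bv_2\,\pa_{\bt_1}.
\end{gather*}
Assume $v\bv\neq0$. If $v_2\bv_2=0$, every flow of the hierarchy is generated by a finite linear combination of these Hamiltonians. If $v_2\bv_2\neq0$, the same holds after adding a suitable multiple of $\pa_{t_1}$ to the flow.
\end{thm}

\pf
The first formula is a triangular system with leading term $\pa_{t_{p+\deg v}}$. It can be solved for all $\pa_{t_k}$ if $\deg v\leq1$, and modulo $\pa_{t_1}$ if $\deg v=2$. The second formula is treated in the same way. The third supplies the missing flow if just one of $v,\bv$ has degree two. If both do, it expresses $\pa_{\bt_1}$ modulo $\pa_{t_1}$.
\epf

For Carlet's three brackets the first two formulas give the tri-Hamiltonian representation of \cite{Ca}. The third adds the relation $\{\cdot,h_{\log}\}=\pa_{t_1}+\pa_{\bt_1}$ for the cubic bracket.

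\section{Conclusion}

The local Hamiltonian structures of the two-dimensional Toda hierarchy are exactly the brackets $P[v,\bv,c]$. Although they depend on two arbitrary series, at most three independent ones are compatible.

The classification concerns translation invariant brackets with coefficients in $\cF$, on the whole phase space \eq{LL}. It does not cover non-local brackets, or brackets defined only on a reduction such as those of \cite{BCRR,QZ,ZZL}. It would be interesting to know whether every local Hamiltonian structure of these reductions is induced by some $P[v,\bv,c]$. Another open question is which of the pencils found here lead to Frobenius manifolds, as in \cite{CDM}.

\end{document}
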